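\documentclass[10pt,letterpaper,twocolumn]{article}
\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\twocolumn[
\begin{center}
{\Large\bf Sensitivity limit of baseband squeezed-light detection\\
with an arbitrary local oscillator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{quote}\small
We derive the best sensitivity to a baseband signal in squeezed light
for a balanced detector with flicker, white and capacitive electronic
noise, allowing any local oscillator (LO) of given mean power. The
limit is approached by at most two carrier-free combs of phase-locked
bichromatic local oscillators (BLOs), used in succession. Neither
aperiodic modulation nor feedback does better. For $1/f^{\alpha}$
noise and broadband squeezing we obtain the sharp asymptotic law for
the excess over the homodyne noise floor, and a closed-form LO that
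attains it. This LO replaces the image-band penalty of a single BLO by
a small fraction of the dark noise, even if only the baseband is
squeezed. In an example with 4.1 dB of detected squeezing, the
calculated signal-referred noise is 3.96 dB below the homodyne shot
noise, against 2.5 dB for a sinusoidally demodulated BLO.
\end{quote}
\vspace{0.15in}
]

\noindent Squeezed light improves optical measurements beyond the
shot-noise limit \cite{Caves,Schnabel}, but slow signals fall where
photodetectors are noisiest \cite{Stefszky}. A bichromatic local
oscillator (BLO) \cite{Marino,Feng}, with tones at
$\omega_0\pm\Omega_0$, moves a signal near the carrier $\omega_0$ to
the electronic frequency $\Omega_0$. Li, Yu and Zhang observed such a
signal at 5 MHz on a floor 4.1 dB below shot noise \cite{Li}, and
further low-frequency measurements followed \cite{Li2,Xie}. The BLO
also collects noise from the image bands at $\omega_0\pm2\Omega_0$.
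Even when these are squeezed as well as the baseband, the
signal-referred noise is twice the homodyne value in one electronic
sideband \cite{YoonWon}, and $3/2$ of it after sinusoidal demodulation
\cite{Gea,Zhang20}. Image-band noise has been reduced by further
squeezing \cite{Anai} and evaded with a second signal-carrying field
\cite{Zhang21,Gould}. With noiseless electronics it can also be removed
by square-wave modulation or by shaped demodulation
\cite{Niebauer,Meers,BCM}. These ideal waveforms have jumps or poles,
which give infinite variance in a detector whose noise grows with
frequency. Recent work has optimized the electronic weighting for a
given pulsed local oscillator (LO) \cite{YoonRa}, and a two-tone LO for
a chosen signal frequency \cite{Ding}. To our knowledge, the best LO
for a detector that is noisy at both low and high frequencies has not
been determined. In this paper we solve this problem theoretically for
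a slow signal. We reduce the optimization over all LOs exactly to one
half-period of a comb [Eq.~(\ref{limit})], construct an explicit comb
[Eqs.~(\ref{wave}) and (\ref{upper})], and prove that it attains the
sharp asymptotic limit for broadband squeezing [Eq.~(\ref{law})].

The optical arrangement is that of Ref.~\cite{Li}. The signal field,
with slowly varying operator $\hat b(t)$, meets a strong LO on a 50/50
beam splitter, and nothing is modulated in the signal path. We write
the LO envelope as $m(t)+i\ell(t)$, with $m$ and $\ell$ real. The mean
of $m^2+\ell^2$ over the measuring time $[0,T]$ is at most 1. With
$\hat X=\hat b+\hat b^\dagger$ and
$s+\hat Y=-i(\hat b-\hat b^\dagger)$, the normalized difference current
is
\begin{equation}
\hat i(t)=\ell(t)[s+\hat Y(t)]+m(t)\hat X(t)+n(t).
\label{current}
\end{equation}
Here $s$ is the baseband signal, taken as constant for now, and $n$ is
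the input-referred electronic noise. The fluctuations $\hat X$,
$\hat Y$ and $n$ are stationary, Gaussian, of zero mean and mutually
uncorrelated. In shot-noise units, the spectra of $\hat Y$ and $n$ are
\begin{align}
S(\Omega)&=S_1-\int\frac{d\rho(\gamma)}{\gamma^2+\Omega^2},
\label{S}\\
N(\Omega)&=N_0\Big(1+\frac{\Omega^2}{\Omega_d^2}\Big)
+\int\frac{d\mu(\gamma)}{\gamma^2+\Omega^2}.
\label{N}
\end{align}
The measures $\rho$ and $\mu$ on $\gamma>0$ are nonnegative. We require
only that $N_0>0$, that $N$ be finite for $\Omega\neq0$, and that
$0<S_0\le S_1\le1$, where $S_0=S(0)$. A lossy resonant optical
parametric oscillator gives one Lorentzian dip with $S_1=1$, while
$\rho=0$ describes white (broadband) squeezing. The $\Omega^2$ term is
the capacitive noise of a transimpedance amplifier \cite{Masalov}. The
last term is the usual Lorentzian model of flicker noise \cite{Dutta}.
It includes every power law with $0<\alpha<2$, because
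\begin{equation}
|\Omega|^{-\alpha}=\frac{2}{\pi}\sin\frac{\pi\alpha}{2}
\int_0^\infty\frac{\gamma^{1-\alpha}\,d\gamma}{\gamma^2+\Omega^2}.
\label{power}
\end{equation}

The current is demodulated by a real function $D(t)$ that vanishes
outside $[0,T]$. The estimate $\int D\hat i\,dt$ is unbiased when
$P=D\ell$ has unit integral. The component $m$ only adds noise and uses
power, so we put $m=0$. The variance is then
\begin{align}
\sigma^2={}&S_1\int P^2dt-\int R_\gamma[P]\,d\rho\nonumber\\
&+N_0\int\Big(D^2+\frac{\dot D^2}{\Omega_d^2}\Big)dt
+\int R_\gamma[D]\,d\mu ,
\label{var}
\end{align}
where $R_\gamma$ is the quadratic form with spectrum
$1/(\gamma^2+\Omega^2)$:
\begin{align}
R_\gamma[f]&=\frac{1}{2\gamma}\iint e^{-\gamma|t-t'|}f(t)f(t')\,dt\,dt'
\nonumber\\
&=\max_w\int(2fw-\dot w^2-\gamma^2w^2)\,dt .
\label{R}
\end{align}
A finite variance requires $\dot D$ to be square integrable. Hence $D$
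is continuous and vanishes at $0$ and $T$. For a given LO, the
reciprocal of the least variance of an unbiased linear estimate is
\begin{equation}
I=\sup_D\Big[2\int P\,dt-\sigma^2\Big].
\label{fisher}
\end{equation}
Since the noise is Gaussian, $I$ is also the Fisher information, so
nonlinear unbiased estimates do no better. We call $V=T\sigma^2$ the
signal-referred noise of an unbiased estimate. Its infimum over all
$T$, LOs and demodulations is denoted by $V_*$. Ideal homodyne
detection without squeezing has $V=1$.

Consider first periodic waveforms. A \emph{lobe} of length $L$ is a
pair of nonnegative functions $D,\ell$ on $(0,L)$, with $\dot D$ and
$\ell$ square integrable and $D(0)=D(L)=0$. Continue both as odd
functions of period $2L$, and put $\Omega_0=\pi/L$. The LO is then a
sine series, that is, a comb of balanced tone pairs at
$\omega_0\pm k\Omega_0$ with no carrier. Expand
$D=\sqrt2\sum_{k\ge1}D_k\sin k\Omega_0t$ and
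$P=P_0+\sqrt2\sum_{k\ge1}P_k\cos k\Omega_0t$. Over a long train of
whole periods, $\sigma^2/T$ tends to
\begin{equation}
W=S_0P_0^2+\sum_{k\ge1}\big[S(k\Omega_0)P_k^2+N(k\Omega_0)D_k^2\big].
\label{W}
\end{equation}
For each $\gamma$ this limit follows from the integrable kernel in
Eq.~(\ref{R}). The $\gamma$ integrals then converge by domination.
Indeed, $R_\gamma[P]/T=O(\gamma^{-2})$, and
$R_\gamma[D]/T=O(1/(\gamma^2+\Omega_0^2))$ because $D$ and its
primitive are bounded and vanish outside $[0,T]$. By the same argument,
two trains in succession give the time-weighted mean of their values of
$W$. Writing $\langle\cdot\rangle$ for the average over a lobe, a comb
with $\langle\ell^2\rangle=1$ has $V=W/P_0^2$. The choice
$\ell=D=\sqrt2\sin\Omega_0t$ recovers the known BLO result
\cite{Zhang20}, with the dark noise added:
\begin{equation}
V_{\rm BLO}=S_0+\tfrac12S(2\Omega_0)+N(\Omega_0).
\label{BLO}
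\end{equation}

Now let $\ell$ and $D$ be arbitrary. Replacing $\ell$ by
$|\ell|\,{\rm sgn}D$ uses no more power and turns $P$ into $|P|$. This
cannot lower the bracket in Eq.~(\ref{fisher}), because the kernel of
$R_\gamma$ is positive. The set where $D\neq0$ is a countable union of
open intervals of lengths $L_j$. Up to a common sign of $D$ and $\ell$,
each interval carries a lobe. The local terms of Eq.~(\ref{var}) split
exactly among the lobes.

The two nonlocal terms have opposite signs, and we bound them in
opposite directions by Dirichlet--Neumann bracketing \cite{RS}. In
$R_\gamma[D]$, restrict $w$ to vanish at the ends of every lobe and
outside the lobes. This can only lower the maximum, and the restricted
problem is diagonal in the sine series of each lobe. In $R_\gamma[P]$,
drop the region outside the lobes, where the integrand is nonpositive,
and let $w$ vary independently on each lobe. This can only raise the
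maximum, and the relaxed problem is diagonal in the cosine series. Thus
\begin{align}
R_\gamma[D]&\ge\sum_jL_j\sum_{k\ge1}
\frac{D_{jk}^2}{\gamma^2+(k\pi/L_j)^2},\\
R_\gamma[P]&\le\sum_jL_j\sum_{k\ge0}
\frac{P_{jk}^2}{\gamma^2+(k\pi/L_j)^2}.
\end{align}
Substitution into Eq.~(\ref{var}) gives $\sigma^2\ge\sum_jL_jW_j$,
where $W_j$ is Eq.~(\ref{W}) for the comb generated by lobe $j$. For
$\lambda>0$ define
\begin{equation}
G(\lambda)=\sup_{\rm lobes}
\big[2P_0-W-\lambda\langle\ell^2\rangle\big],
\label{G}
\end{equation}
where lobes of all lengths are allowed. We have $0\le G\le1/S_0$ and
$\sum_jL_j\le T$. Summing over the lobes therefore yields, for every LO
and every finite $T$,
\begin{equation}
I\le TG(\lambda)+\lambda\int\ell^2dt\le T[G(\lambda)+\lambda].
\label{bound}
\end{equation}

This bound is tight. Let $F(p)$ be the supremum of $2P_0-W$ over lobes
with $\langle\ell^2\rangle\le p$. It is bounded and nondecreasing, and
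$G(\lambda)=\sup_p[F(p)-\lambda p]$. Hence
$\inf_\lambda[G(\lambda)+\lambda]$ is the least concave majorant of $F$
at $p=1$. That value is the supremum of $qF(p_1)+(1-q)F(p_2)$ over
$0\le q\le1$ with $qp_1+(1-q)p_2=1$. It is approached by running two
combs for the fractions $q$ and $1-q$ of a long time. We obtain our
first result,
\begin{equation}
\frac{1}{V_*}=\inf_{\lambda>0}\,[G(\lambda)+\lambda].
\label{limit}
\end{equation}
For all spectra of the forms (\ref{S}) and (\ref{N}), the limit is thus
approached by at most two combs, each with two sign changes per period.
Chirps, pseudorandom codes and general phase modulation cannot improve
on it.

The idea of cutting a profile at its zeros and repeating each piece by
reflection comes from the theory of striped phases. Giuliani, Lebowitz
and Lieb \cite{GLL} used reflection positivity in this way for a single
field with a summable repulsive kernel; see also M\"uller
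\cite{Muller}. The bracketing above also accommodates the second field
$\ell$, the attractive kernel due to the finite squeezing bandwidth,
and the nonsummable kernel of $1/f$ noise.

Feedback does not evade Eq.~(\ref{limit}). Suppose that the record is
any finite sequence of causal linear samples of $\hat i$ with finite
variances, and that the LO is updated from the earlier samples. Given
those samples, the next one has the same Gaussian law as it would have
if the realized LO had been fixed in advance. Its conditional mean is
affine in $s$, and its conditional Fisher information depends only on
the LO history. By the chain rule, the total information is the average
over histories of the fixed-LO information of the samples. Each history
obeys the first inequality in Eq.~(\ref{bound}), which is linear in the
LO energy. The second inequality therefore holds whenever the expected
mean power is at most 1.

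We next evaluate the limit for the detector spectrum
\begin{equation}
N(\Omega)=N_0\Big[1+\frac{\Omega^2}{\Omega_d^2}
+\Big(\frac{\Omega_c}{|\Omega|}\Big)^{\alpha}\Big],
\quad 0<\alpha<2,
\label{det}
\end{equation}
when the flicker corner $\Omega_c$ lies well below $\Omega_d$. We begin
with white squeezing, $S(\Omega)=S$, and introduce
\begin{gather}
\kappa=\frac{N_0}{S+N_0},\quad z=\sqrt{1-\kappa},\quad y=\artanh z,
\nonumber\\
J=\frac{2}{\pi}\,\frac{(1+z^2)y-z}{z^2},\qquad
\varphi=c_\alpha\Big(\frac{\Omega_c}{\Omega_0}\Big)^{\alpha},
\label{defs}
\end{gather}
where $c_\alpha=(8/\pi^2)\sum_{k\,{\rm odd}}k^{-2-\alpha}$. In
particular, $c_1=7\zeta(3)/\pi^2\approx0.8526$. The small parameter
will be
\begin{align}
E&=\min_{\Omega_0}\Big(J\frac{\Omega_0}{\Omega_d}+\varphi\Big)
\nonumber\\
&=(1+\alpha)\,c_\alpha^{1/(1+\alpha)}
\Big(\frac{J\Omega_c}{\alpha\Omega_d}\Big)^{\alpha/(1+\alpha)},
\label{E}
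\end{align}
with the minimum at
$\Omega_0^{1+\alpha}=\alpha c_\alpha\Omega_c^\alpha\Omega_d/J$. All
order symbols below refer to $E\to0$ at fixed $\kappa$ and $\alpha$.

Take $\lambda=\kappa^2/N_0$ and $D=(\lambda/S)^{1/2}u$. The maximum
over $\ell$ in Eq.~(\ref{G}) is now pointwise, and is reached at
\begin{equation}
\ell=\frac{D}{SD^2+\lambda}\propto\frac{u}{1+u^2}.
\label{ell}
\end{equation}
Put $h(u)=(1+u^2)^{-1/2}-\kappa(1+u^2)^{1/2}$. The identity
$u^2/(1+u^2)-\kappa^2u^2=z^4-h^2$ gives
$S[G(\lambda)+\lambda]=z^2-\inf\Delta$, where
\begin{gather}
\Delta=\Big\langle h(u)^2+\frac{\kappa^2\dot u^2}{\Omega_d^2}\Big\rangle
+\kappa^2\Phi[u],\label{Delta}\\
\Phi[u]=\sum_{k\ge1}\Big(\frac{\Omega_c}{k\Omega_0}\Big)^{\alpha}u_k^2 ,
\nonumber
\end{gather}
and $u_k$ is defined like $D_k$. By Eq.~(\ref{limit}),
\begin{equation}
V_*\ge\frac{S}{z^2-\inf\Delta}
\ge S+N_0+\frac{N_0}{\kappa z^2}\inf\Delta .
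\label{lower}
\end{equation}
The function $h$ decreases for $u\ge0$ and vanishes at
$u_*=z/\sqrt\kappa$. Direct integration gives
\begin{equation}
\int_0^{u_*}h\,du=\frac{(1+z^2)y-z}{2}=\frac{\pi}{4}z^2J .
\label{area}
\end{equation}

To bound $\Delta$, note from Eq.~(\ref{power}) that $\Phi$ is a
positive mixture of Dirichlet Green functions, so its kernel is
nonnegative. Replacing $u$ by $\min(u,u_*)$ therefore increases no term
of $\Delta$, and we may write $u=u_*(1-g)$ with $0\le g\le1$. Then
\begin{equation}
h=\frac{\kappa(u_*^2-u^2)}{\sqrt{1+u^2}}\ge\sqrt\kappa\,z^2g .
\label{hg}
\end{equation}
The constant function has $\Phi[1]=\varphi$. Its image under the kernel
of $\Phi$ is
$\sum_{k\,{\rm odd}}(4/\pi k)(\Omega_c/k\Omega_0)^\alpha
\sin k\Omega_0t$. This is at most $C\varphi$, with
$C=(4/\pi c_\alpha)\sum_{k\,{\rm odd}}k^{-1-\alpha}$. Expanding
$\Phi[1-g]$ and dropping $\Phi[g]\ge0$, we find
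\begin{equation}
\kappa^2\Phi[u]\ge\kappa z^2\varphi\,(1-2C\langle g\rangle)
\ge\kappa z^2\varphi-2\eta\langle h\rangle ,
\label{flick}
\end{equation}
where $\eta=C\sqrt\kappa\,\varphi$. Completing the square gives
\begin{equation}
\Delta\ge\Big\langle(h-\eta)^2+\frac{\kappa^2\dot u^2}{\Omega_d^2}
\Big\rangle+\kappa z^2\varphi-\eta^2 .
\label{square}
\end{equation}

It suffices to consider lobes with $\Delta\le\kappa z^2E$. For these,
$\langle h^2\rangle\le\kappa z^2E$, so Eq.~(\ref{hg}) gives
$\langle g\rangle\le\sqrt E/z$. The first inequality in
Eq.~(\ref{flick}) then gives $\varphi\le2E$ once $4C\sqrt E\le z$.
Hence $\eta=O(E)$. Let $M$ be the maximum of $u$. We have
$h(M)^2\le\langle h^2\rangle=O(E)$, and so, again by Eq.~(\ref{hg}),
\[
\int_M^{u_*}h\,du\le h(M)(u_*-M)=O(E).
\]
We now use the standard estimate for an interface energy \cite{Modica}.
The integrand in Eq.~(\ref{square}) is at least
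$2\kappa|(h-\eta)\dot u|/\Omega_d$, and $u$ goes from 0 to $M$ and
back. By Eq.~(\ref{area}), the average is therefore at least
\[
\frac{4\kappa}{L\Omega_d}\int_0^M(h-\eta)\,du
\ge\kappa z^2J\frac{\Omega_0}{\Omega_d}\,[1-O(E)] .
\]
These estimates are uniform over the lobes considered. With
Eq.~(\ref{E}) they give $\inf\Delta\ge\kappa z^2[E-O(E^2)]$, and
Eq.~(\ref{lower}) becomes
\begin{equation}
V_*\ge S+N_0[1+E-O(E^2)].
\label{converse}
\end{equation}

The proof suggests the waveform: solve $\kappa\dot u=\Omega_dh(u)$ with
$u(0)=0$, and use Eq.~(\ref{ell}). In terms of $Z=u/\sqrt{1+u^2}$, and
up to normalization, the solution is
\begin{gather}
\Omega_dt=\frac1z\artanh\frac Zz-\artanh Z,\nonumber\\
\ell=Z\sqrt{1-Z^2},\qquad D=\frac{Z}{\sqrt{1-Z^2}} .
\label{wave}
\end{gather}
We use it for $0\le t\le L/2$ and mirror it about $L/2$, so that the
comb contains only odd harmonics. For $\kappa<1/2$ the LO overshoots
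its plateau on both sides of each zero. The overshoot preserves
$P=Z^2$ while the demodulation passes smoothly through zero.

We evaluate this comb for an \emph{arbitrary} squeezing spectrum with
$S(0)=S_0$ and $S(\Omega)\le S_1$, taking $\kappa=N_0/(S_1+N_0)$. With
$\tau=\Omega_dt$ we have $d\tau=\kappa\,dZ/[(1-Z^2)(z^2-Z^2)]$.
Integration over $0<\tau<\infty$ gives
\begin{align*}
\int(z^2-Z^2)\,d\tau&=\kappa y,\\
\int(z^2-Z^2)^2\,d\tau&=\kappa(z-\kappa y),\\
\int(u_*^2-u^2)\,d\tau&=\frac12\Big(\frac z\kappa+y\Big),\\
\int\Big(\frac{du}{d\tau}\Big)^2d\tau&=\frac{(1+z^2)y-z}{2\kappa}.
\end{align*}
A lobe average is $x=2\Omega_0/(\pi\Omega_d)$ times the corresponding
integral, apart from tails of order $e^{-2z/x}$. Put
$B=z^2+x(z^2y-z)$. Up to these tails,
\begin{gather*}
P_0=z^2-\kappa xy,\qquad
\langle P^2\rangle-P_0^2\le\kappa x(z-\kappa y),\\
\langle\ell^2\rangle=\kappa B,\qquad
\langle D^2+\dot D^2/\Omega_d^2\rangle=B/\kappa .
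\end{gather*}
Also $\Phi[D]\le z^2\varphi/\kappa$, since $0\le D\le u_*$ and the
kernel is nonnegative. Normalizing the LO multiplies the electronic
part of $W/P_0^2$ by $\langle\ell^2\rangle$. Using
$S_1\kappa=N_0z^2$, we obtain
\begin{equation}
V\le S_0+N_0\frac{z^2x(z-\kappa y)+B(B+z^2\varphi)}
{(z^2-\kappa xy)^2}+O(e^{-2z/x}).
\label{upper}
\end{equation}
The fraction equals $1+J\Omega_0/\Omega_d+\varphi$ to first order in
$x$ and $\varphi$. At the minimizing $\Omega_0$ of Eq.~(\ref{E}), both
$x$ and $\varphi$ are $O(E)$, so the fraction is $1+E+O(E^2)$. For
white squeezing this matches Eq.~(\ref{converse}), and we obtain our
second result,
\begin{equation}
V_*=S+N_0\big[1+E+O(E^2)\big].
\label{law}
\end{equation}
The single comb (\ref{wave}) attains this value up to the $O(E^2)$
term. For $1/f$ noise, $E=2(c_1J\Omega_c/\Omega_d)^{1/2}$.

For a frequency-dependent spectrum (\ref{S}), replacing $S(\Omega)$ by
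$S_0$ can only lower the variance. Equations (\ref{converse}) and
(\ref{upper}) then give
\begin{equation}
E(S_0)-O(E^2)\le\frac{V_*-S_0-N_0}{N_0}\le E(S_1)+O(E^2),
\label{colored}
\end{equation}
where the argument of $E$ is the value of $S$ used in
Eq.~(\ref{defs}). The exponent $\alpha/(1+\alpha)$ is therefore sharp
for every squeezing bandwidth. The two coefficients differ only through
$J$, which for small $\kappa$ is close to $(2/\pi)[\ln(4/\kappa)-1]$.
The requirement of Ref.~\cite{Li} that the squeezing extend to
$2\Omega_0$ is thus removed. Even with vacuum at all harmonics, the
noise tends to $S_0+N_0$ as $\Omega_c/\Omega_d\to0$.

We now compare with the earlier waveforms, allowing each its best
demodulation and white squeezing. For a single BLO, the inequality
$N\ge N_0$ and pointwise maximization over $D$ give
$1/V\le\langle\ell^2/(S\ell^2+N_0)\rangle$, that is,
\begin{equation}
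V\ge\frac{S}{1-\sqrt{N_0/(N_0+2S)}}>S+N_0 .
\label{bestBLO}
\end{equation}
This gap remains however small $\Omega_c$ is. For a square-wave LO the
total noise is stationary, and the best demodulation gives
\[
\frac1V=\sum_{k\,{\rm odd}}\frac{8}{\pi^2k^2[S+N(k\Omega_0)]}.
\]
We expand this for $\Omega_c\ll\Omega_0\ll\Omega_d$, using
$\sum_{k\,{\rm odd}}(1+a^2k^2)^{-1}=(\pi/4a)\tanh(\pi/2a)$. The leading
excess has the form (\ref{E}), with $J$ replaced by
$J_{\rm sq}=2/(\pi\sqrt\kappa)$. A square wave with optimized
demodulation thus has the optimal exponent, and it is nearly optimal at
modest clearance: $J_{\rm sq}=1.99$ against $J=1.76$ for
$\kappa=4/39$. The ratio $J_{\rm sq}/J$ is unbounded as $\kappa\to0$,
however. At $\kappa=10^{-3}$ the two coefficients are $20.1$ and
$4.65$.

As an example, take $S_0=0.35$ and $N_0=0.04$. These values correspond
to the 4.1 dB floor and 14 dB dark-noise clearance of Ref.~\cite{Li}.
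The corner frequencies are not reported there, so we assume $\alpha=1$
and $\Omega_c/\Omega_d=10^{-2}$. Then $\min N=0.0435$. Equation
(\ref{BLO}) gives $V_{\rm BLO}\ge0.568$, or 2.5 dB below the homodyne
shot noise, and $V_{\rm BLO}\ge0.893$ if the image bands are in vacuum.
By Eq.~(\ref{bestBLO}), no demodulation takes a single BLO below
$0.456$ (3.4 dB). For the comb we make the worst-case choice $S_1=1$
and set $\Omega_0=0.06\,\Omega_d$. This gives $\kappa=1/26$,
$z=0.9806$, $y=2.3124$, $x=0.0382$, $\varphi=0.1421$ and $B=1.0090$,
with $e^{-2z/x}<10^{-22}$. Equation (\ref{upper}) yields $V\le0.402$,
or 3.96 dB, for any squeezing bandwidth. The Cauchy--Schwarz inequality
gives $V\ge S_0+\min N=0.3935$ for every LO, so the comb is within
0.1 dB of the optimum in this example.

The comb also detects time-dependent signals. At a baseband frequency
$|\nu|<\Omega_0/2$, each spectrum in Eq.~(\ref{W}) is replaced by the
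mean of its values at $k\Omega_0\pm\nu$. Equation (\ref{upper}) then
holds with $S(\nu)$ in place of $S_0$, and with the remaining terms
multiplied by $1+O(\nu^2/\Omega_0^2)$. We have proved optimality only
for $\nu=0$. The edges of the waveform last about $\kappa/\Omega_d$, so
the modulator and the digitizer must be correspondingly fast. If the
detector noise exceeds Eq.~(\ref{det}) at such frequencies, the lower
bounds remain valid, but the comb must be reevaluated with
Eq.~(\ref{W}). The model omits LO phase jitter. It also omits excess
optical noise in the signal baseband itself, which enters
Eq.~(\ref{current}) in the same way as $s$.

In conclusion, we have determined the sensitivity limit of balanced
detection of a slow signal in squeezed light over all LO waveforms, for
a detector with flicker, white and capacitive noise. Carrier-free combs
of BLOs approach this limit. For power-law flicker noise, the least
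excess over the homodyne floor $S_0+N_0$ scales as
$N_0(\Omega_c/\Omega_d)^{\alpha/(1+\alpha)}$, and a closed-form comb
attains the sharp coefficient for broadband squeezing. The same
construction works when only the baseband is squeezed, which may be
useful in low-frequency interferometry and polarimetry.

\begin{thebibliography}{99}\small
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\bibitem{Schnabel} R. Schnabel, Phys. Rep. \textbf{684}, 1 (2017).
\bibitem{Stefszky} M. S. Stefszky \emph{et al.}, Class. Quantum Grav.
\textbf{29}, 145015 (2012).
\bibitem{Marino} A. M. Marino, C. R. Stroud, Jr., V. Wong, R. S.
Bennink, and R. W. Boyd, J. Opt. Soc. Am. B \textbf{24}, 335 (2007).
\bibitem{Feng} S. Feng, Z. Lu, J. Zhang, and C. Shao, arXiv:1112.3155.
\bibitem{Li} W. Li, X. Yu, and J. Zhang, ``Measurement of the squeezed
vacuum state by a bichromatic local oscillator,'' arXiv:1510.09062.
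\bibitem{Li2} W. Li, Y. Jin, X. Yu, and J. Zhang, Phys. Rev. A
\textbf{96}, 023808 (2017).
\bibitem{Xie} B. Xie and S. Feng, Opt. Lett. \textbf{43}, 6073 (2018).
\bibitem{YoonWon} T. H. Yoon and E. Won, arXiv:2612.03367.
\bibitem{Gea} J. Gea-Banacloche and G. Leuchs, J. Mod. Opt.
\textbf{34}, 793 (1987).
\bibitem{Zhang20} T. Zhang, D. Martynov, A. Freise, and H. Miao,
``Quantum squeezing schemes for heterodyne readout,''
arXiv:2004.10503.
\bibitem{Anai} K. Anai \emph{et al.}, arXiv:2305.06579.
\bibitem{Zhang21} T. Zhang \emph{et al.}, arXiv:2008.04360.
\bibitem{Gould} D. W. Gould \emph{et al.}, arXiv:2401.04940.
\bibitem{Niebauer} T. M. Niebauer, R. Schilling, K. Danzmann, A.
R\"udiger, and W. Winkler, Phys. Rev. A \textbf{43}, 5022 (1991).
\bibitem{Meers} B. J. Meers and K. A. Strain, Phys. Rev. A \textbf{44},
4693 (1991).
\bibitem{BCM} A. Buonanno, Y. Chen, and N. Mavalvala, Phys. Rev. D
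\textbf{67}, 122005 (2003).
\bibitem{YoonRa} Y.-D. Yoon, C. Roh, G. Gwak, and Y.-S. Ra,
arXiv:2605.14858.
\bibitem{Ding} J. Ding, J. W. Gardner, T. Gefen, and Y. Chen,
arXiv:2606.29616.
\bibitem{Masalov} A. V. Masalov, A. Kuzhamuratov, and A. I. Lvovsky,
Rev. Sci. Instrum. \textbf{88}, 113109 (2017).
\bibitem{Dutta} P. Dutta and P. M. Horn, Rev. Mod. Phys. \textbf{53},
497 (1981).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics IV} (Academic, 1978), Sec. XIII.15.
\bibitem{GLL} A. Giuliani, J. L. Lebowitz, and E. H. Lieb, ``Periodic
minimizers in 1D local mean field theory,'' arXiv:0712.2330.
\bibitem{Muller} S. M\"uller, Calc. Var. Partial Differ. Equ.
\textbf{1}, 169 (1993).
\bibitem{Modica} L. Modica, Arch. Ration. Mech. Anal. \textbf{98}, 123
(1987).
\end{thebibliography}

\end{document}
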